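\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\G{\Gamma}
\def\h{\mathfrak h}\def\D{\mathcal D}\def\T{\mathcal T}
\def\bs{\backslash}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Entirety beyond the Tits cone]{Entirety of cuspidal Eisenstein series on Kac--Moody groups beyond the Tits cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the complete real Kac--Moody group of an indecomposable generalized Cartan matrix of indefinite type, which may be singular or non-symmetrizable. We study Eisenstein series induced from unramified cusp forms on Levi subgroups that are maximal among the finite-dimensional ones. We determine the largest open subset of $G$ on which such a series converges absolutely, and prove that at each of its points the series is entire in the spectral parameter. This set is always strictly larger than the domain given by the Tits cone. For maximal parabolic subgroups we also prove that, at almost every point of $G$, the series converges absolutely for all values of the parameter or for none.
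\end{abstract}

\maketitle

\section{Introduction}

An Eisenstein series on a reductive group converges absolutely only for some values of its spectral parameter, and the other values are reached by Langlands' meromorphic continuation \cite{La}. On Kac--Moody groups, where the theory begins with Garland's work on loop groups \cite{G04,G06}, two things change. Convergence now depends on the group variable. On the other hand, a series induced from a cusp form may converge for every value of the parameter. This was found in the affine case by Braverman and Kazhdan over function fields \cite{BK} and by Garland, Miller and Patnaik over $\Q$ \cite{GMP}, and in the symmetric rank $2$ hyperbolic case by Carbone, Lee and Liu \cite{CLL1}.

For nonsingular symmetrizable Cartan matrices, Borel Eisenstein series in the Godement range converge almost everywhere over the interior of the Tits cone, and everywhere over it under a combinatorial condition \cite{CGLLM}; see \cite{LLO} for function fields. From this, Carbone, Lee and Liu \cite{CLL2} deduced that the cuspidal Eisenstein series of a maximal parabolic subgroup with their ``Property RD'' is entire at almost every point over the fundamental chamber. They also gave an example in which Property RD fails. The full range of convergence in the group variable is left open in \cite{CGLLM}, and so we ask: \emph{at which points of the group is a cuspidal Eisenstein series entire?}

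To state our answer, let $\mathsf A=(a_{ij})_{i,j\in I}$ be any indecomposable $r\times r$ generalized Cartan matrix of indefinite type. Let $G=UA^+K$ be the associated complete real Kac--Moody group, $B$ its Borel subgroup, $\G$ its arithmetic subgroup and $\rho$ a Weyl vector. Write $H(g)\in\h$ for the logarithm of the $A^+$-component of $g$, and $A_{\mathfrak C}=\exp\mathfrak C$, where $\mathfrak C$ is the interior of the Tits cone. Topology and measure come from $G/K\cong U\times\h$ (Section \ref{sec-groups}). Put
\begin{equation}\label{D}
\D=\text{the interior of }\Big\{g:\ \sup_{\g\in\G}\rho(H(\g g))<\infty\Big\}.
\end{equation}

Let $\theta\subset I$ be maximal among the subsets of finite type, let $P$ be the corresponding parabolic subgroup, and let $L$ be the semisimple part of its Levi subgroup. This includes every maximal parabolic subgroup with finite-dimensional Levi subgroup. Let $f\ne0$ be an unramified cusp form on $L$, and let $E_f(\lambda,g)$, $\lambda\in\mathfrak a_\C^*$, be the Eisenstein series \eqref{E} induced from it.

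\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The series $E_f(\lambda,g)$ converges absolutely, and uniformly on compact sets, for $(\lambda,g)\in\mathfrak a_\C^*\times\D$. For every $g\in\D$ it is an entire function of $\lambda$, of order at most one.
\item[(ii)] The set $\D$ is the interior of the set of all $g$ at which $E_f(\lambda,g)$ converges absolutely for at least one $\lambda$.
\item[(iii)] The set $\D$ contains $\G UA_{\mathfrak C}K$, and also a nonempty open set disjoint from $\G UA_{\mathfrak C}K$.
\end{enumerate}
\end{theorem}

Thus \cite[Theorem 1.1]{CLL2} holds without Property RD, symmetrizability, nonsingularity or an exceptional null set, and on the largest possible open set. For the parabolic subgroups considered there we can treat the whole group.

\begin{theorem}\label{main2}
Suppose that $P$ is a maximal parabolic subgroup. For almost every $g\in G$ the following are equivalent.
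\begin{enumerate}
\item[(a)] $E_f(\lambda,g)$ converges absolutely for some $\lambda$.
\item[(b)] $E_f(\lambda,g)$ converges absolutely for all $\lambda$, to an entire function.
\item[(c)] Each bounded subset of $\h$ contains $H(\g g)$ for only finitely many $\g\in(\G\cap B)\bs\G$.
\end{enumerate}
\end{theorem}

As in \cite{GMP,CLL2}, entirety comes from an inequality that forces the Levi component of $\g g$ into the cusp, and as in \cite{GMP} we combine it with the exponential decay of cusp forms. The main work is to prove such an inequality on all of $\D$. We do this by testing $H(\g g)$ against limit roots, in the sense of \cite{HLR}. The counting argument uses the rank one reduction step familiar from \cite{LLL}. Divergence comes from a mass transport argument of the kind used for the Hopf decomposition in ergodic theory. No earlier convergence theorem for Kac--Moody Eisenstein series is used.

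One might expect the series to diverge almost everywhere outside $\D$. In Section \ref{sec-size} we show that this is false for the Feingold--Frenkel algebra \cite{FF}, so Theorem \ref{main2} is not a consequence of Theorem \ref{main}. We do not know whether the null set in Theorem \ref{main2} can be removed.

\section{Kac--Moody groups and Iwasawa coordinates}\label{sec-groups}

\subsection{Roots}
Let $I=\{1,\dots,r\}$. Fix a lattice $\h_\Z$, coroots $\a_i^\vee$ forming part of a basis of it, and linearly independent roots $\a_i\in\h_\Z^*$ with $\a_j(\a_i^\vee)=a_{ij}$. Give $\h=\h_\Z\otimes\R$ a Euclidean norm, and fix $\rho\in\h^*$ with $\rho(\a_i^\vee)=1$ for all $i$. For $J\subset I$ let $\h_J$ be the span of the $\a_j^\vee$, $j\in J$. Put $Q=\sum_i\R_{\ge0}\a_i^\vee$, and write $x\le x'$ if $x'-x\in Q$. For $t\in\R$ put $t^-=\max(-t,0)$.

The Weyl group $W$ is generated by the simple reflections $s_i$. If $x\in\h$ is dominant, that is, if all $\a_i(x)\ge0$, then $wx\le x$ for all $w\in W$. From now on ``root'' means real root; $\hgt\b$ is the height of $\b$ and $s_\b$ is its reflection. Let $\Phi_w=\{\b>0:w\b<0\}$ and $Q_w=\sum_{\b\in\Phi_w}\R_{\ge0}\b^\vee$. A reduced word $w=s_{i_\ell}\cdots s_{i_1}$ lists $\Phi_w$ as $\b_j=s_{i_1}\cdots s_{i_{j-1}}\a_{i_j}$, $1\le j\le\ell$, and
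\begin{equation}\label{wx}
wx=x-\sum_{j=1}^\ell\b_j(x)\,\a_{i_j}^\vee\qquad(x\in\h).
\end{equation}
Call $v$ a \emph{prefix} of $w$ if $\Phi_v\subset\Phi_w$. Any reduced word for $v$ then extends on the left to one for $w$. In this order, two elements with a common upper bound have a least upper bound \cite[Chapter 3]{BB}.

Suppose that two roots $\a,\b$ are both made positive by one element of $W$, and both made negative by another. Then
\begin{equation}\label{pren}
\b(\a^\vee)\ge-3 .
\end{equation}
Indeed, $\b(\a^\vee)$ and $\a(\b^\vee)$ have the same sign \cite[Chapter 5]{MP}. If \eqref{pren} failed, $s_\a$ and $s_\b$ would therefore produce infinitely many roots in $\Z_{\ge0}\a+\Z_{\ge0}\b$, and some $\Phi_w$ would be infinite.

We use two consequences of Vinberg's classification \cite[Theorem 4.3]{K}. Let $J\subset I$ be connected.
\begin{itemize}
\item[(V1)] If $J$ is not of finite type, there is $\eta_J=\sum_{j\in J}m_j\a_j$, with $m_j>0$ and $\sum m_j=1$, such that $\eta_J(\a_i^\vee)\le0$ for all $i\in I$. For affine $J$ it is proportional to the null root. For indefinite $J$ we choose it with $\eta_J(\a_j^\vee)<0$ for all $j\in J$.
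\item[(V2)] If some nonzero $\zeta\in Q\cap\h_J$ has $\a_j(\zeta)\ge0$ for all $j\in J$, then $J$ is of finite or affine type.
\end{itemize}
Put $\eta=\eta_I$. It is decreasing for the order $\le$, and hence nonnegative on the Tits cone.

\subsection{Kac--Moody groups}
Let $G$ be the group of real points of the Mathieu--Rousseau group functor for these data; see \cite{Ro} and \cite[Chapter 8]{Ma}. We recall the structure that we need.
\begin{itemize}
\item Over $\R$ and over $\Q$ there is a BN-pair with Weyl group $W$ and Borel subgroup $B=TU$. There are homomorphisms $\varphi_i:SL_2\to G$ and root subgroups $u_\b(\cdot)$.
\item $U$ is the projective limit of finite-dimensional unipotent groups $U/U_n$. Here $U_n$ is normal in $B$ and contains $u_\b(\R)$ whenever $\hgt\b\ge n$. The group $U(\Z)$ is a projective limit of cocompact lattices in the $U/U_n$.
\item If $J$ is of finite type, then $P_J=BW_JB$ equals $TL_J\ltimes N_J$, where $L_J$ is the simply connected Chevalley group of type $J$. The group $L_J(\Z)$ normalizes $N_J(\Z)$, and $U(\Z)=(U\cap L_J(\Z))\ltimes N_J(\Z)$.
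\item Let $A^+=\exp\h$, and let $K$ be generated by $T(\Z)$ and the $\varphi_i(SO(2))$. Every element of $G$ has a unique decomposition $g=ue^{H(g)}k$ with $u\in U$ and $k\in K$ (\cite{DGH}; see \cite[\S2]{CLL2} for the passage to the completion).
\end{itemize}
Let $\G$ be generated by $\G_B=T(\Z)U(\Z)$ and the $\varphi_i(SL_2(\Z))$. Put $\G(w)=\G\cap BwB$ and $\G_J=\G\cap BW_JB$. Let $\mathcal R\subset SL_2(\Z)$ contain one matrix for each bottom row $\pm(c,d)$ with $c\ne0$.

\begin{lemma}\label{cells}
We have $\G\cap B=\G_B$. For a reduced word $w=s_{i_\ell}\cdots s_{i_1}$, the elements
\begin{equation}\label{word}
\g=\varphi_{i_\ell}(\delta_\ell)\cdots\varphi_{i_1}(\delta_1),\qquad\delta_j\in\mathcal R,
\end{equation}
form a set of representatives for $\G_B\bs\G(w)$.
\end{lemma}

\begin{proof}
For $J$ of finite type, the group $P_J(\Z)=T(\Z)L_J(\Z)N_J(\Z)$ meets $B$ in $\G_B$. Also $P_i(\Q)=B(\Q)P_i(\Z)$. Suppose that $s_is_j$ has finite order $m$, and let $J=\{i,j\}$. Each of the two alternating products of $m$ factors $P_i(\Z)$, $P_j(\Z)$ surjects onto $B(\Q)\bs P_J(\Q)$, so both equal $P_J(\Z)$.

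Write $\g\in\G\setminus\G_B$ as a shortest product of elements of $\bigcup_iP_i(\Z)$. No factor lies in $B$. The corresponding word in the $s_i$ is reduced, since otherwise braid moves would produce a repeated letter \cite[Theorem 3.3.1]{BB}. Hence $\g\notin B$. The second assertion follows, because the elements \eqref{word} represent $B(\Q)\bs B(\Q)wB(\Q)$.
\end{proof}

In particular $\G_J\bs\G$ is the set of rational points of the flag variety of type $J$, which also indexes the series of \cite{CLL2}.

All our sets and functions are right $K$-invariant, and we regard them as living on $X=G/K\cong U\times\h$. The product of the projective limit topology on $U$ and the usual topology on $\h$ makes $X$ metrizable. On $U(\Z)\bs X$ we use the measure
\[
dm=e^{-2\rho(H)}\,du\,dH,
\]
where $du$ is the invariant probability measure on $U(\Z)\bs U$. Nonempty open sets have positive measure.

\subsection{The Iwasawa component on a Bruhat cell}
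If the $U$-component of $g$ lies in $N_iu_{\a_i}(x)$, put $z_i(g)=x+\sqrt{-1}\,e^{\a_i(H(g))}$. This is a point of the upper half-plane $\mathbb H$, and $X\cong N_i\times\mathbb H\times\ker\a_i$. In these coordinates $\varphi_i(SL_2(\R))$ acts by conjugation on $N_i$, by M\"obius transformations on $\mathbb H$, and trivially on $\ker\a_i$. It follows that $\G$ acts on $X$ by homeomorphisms. If $\delta$ has bottom row $(c,d)$ and $z=z_i(g)$, then
\begin{equation}\label{rank1}
H(\varphi_i(\delta)g)=H(g)-\log|cz+d|\,\a_i^\vee=s_i\big(H(g)+y\a_i^\vee\big),\qquad y=\log\frac{|cz+d|}{\operatorname{Im}z}.
\end{equation}
Note that $y\ge0$ for $\delta\in\mathcal R$. Iterating along \eqref{word}, as in \cite{GMP,CGLLM}, gives
\begin{equation}\label{Y}
Y(\g,g):=w^{-1}H(\g g)=H(g)+\sum_{j=1}^\ell y_j\b_j^\vee,\qquad y_j\ge0 .
\end{equation}
The partial sums are the vectors $Y(\g',g)$ for the partial products $\g'$ of \eqref{word}. Since each $w\b_j^\vee$ is a negative coroot,
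\begin{equation}\label{upper}
H(\g g)\le wH(g),\qquad\sum_jy_j\le\rho(wH(g))-\rho(H(\g g)).
\end{equation}
Induction on $j$ in \eqref{rank1} also gives the following finiteness property.
\begin{itemize}
\item[(F)] Fix $w$ and $C$, and consider the cosets in $\G_B\bs\G(w)$ with all $y_j\le C$. Their number is bounded as long as $H(g)$ is bounded. Only finitely many cosets occur as $g$ ranges over a compact set.
\end{itemize}

\section{Reduction theory}\label{sec-red}

\subsection{The domain}
Consider the closed $\G$-invariant set
\[
\T=\{g:\ \eta(H(\g g))\ge-1\text{ for all }\g\in\G\}.
\]
In this section $\D$ denotes the interior of $\T$. Corollary \ref{bounds} will show that this agrees with \eqref{D}.

Suppose that $\a_i(H(g))<-1$, and choose $\delta\in\varphi_i(SL_2(\Z))$ moving $z_i(g)$ into the standard fundamental domain. Points of that domain have imaginary part at least $\sqrt3/2$, so
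\begin{equation}\label{ascent}
H(\delta g)=H(g)+t\a_i^\vee\quad\text{with}\quad e^{2t}>2 .
\end{equation}
We call the passage from $g$ to $\delta g$ an \emph{ascent} in direction $i$.

\begin{lemma}\label{asc}
We have $g\notin\T$ if and only if $\G g$ contains an infinite sequence of successive ascents.
\end{lemma}

\begin{proof}
Each ascent lowers $\eta(H)$ by at least a fixed positive amount. If $\eta(H)<-1$, then some $\a_i(H)<-1$, so a further ascent is possible.
\end{proof}

\subsection{Limit roots}
A \emph{limit root} is a limit $\mu=\lim b_n/\hgt b_n$, where the $b_n$ are positive roots with $\hgt b_n\to\infty$. Let $\Phi(\mu)$ be the set of positive roots $\a$ with $\mu(\a^\vee)>0$.

\begin{lemma}\label{limit}
Let $\mu=\lim b_n/\hgt b_n$ be a limit root.
\begin{enumerate}
\item[(i)] Suppose that $b_n\in\Phi_{w_n}$, and let $\a$ be a positive root. If $\mu(\a^\vee)>0$, then $\a\in\Phi_{w_n}$ for all large $n$. If $\mu(\a^\vee)<0$, then $\a\notin\Phi_{w_n}$ for all large $n$.
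\item[(ii)] Every finite subset of $\Phi(\mu)$ is contained in some $\Phi_v\subset\Phi(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed positive root $\a$ we have $s_\a b_n>0$ for large $n$. If $\a\notin\Phi_{w_n}$, then \eqref{pren} applies to $-\a$ and $b_n$, so $b_n(\a^\vee)\le3$. If $\a\in\Phi_{w_n}$, it applies to $\a$ and $b_n$, so $b_n(\a^\vee)\ge-3$. This proves (i).

From $\hgt(s_\a b_n)>0$ we get $\mu(\a^\vee)\le1$. So for $t>0$ the weight $\rho-t\mu$ is negative on only finitely many positive coroots. If there are any, one of them is simple, and reflecting in it lowers their number by one. By induction, the corresponding roots form a set $\Phi_v$. These sets increase to $\Phi(\mu)$ as $t\to\infty$.
\end{proof}

The next lemma is where we use that $\D$ is open in the unipotent directions.

\begin{lemma}\label{key}
Let $g_0\in\D$ and let $\mu$ be a limit root. There is $v\in W$ with $\Phi_v\subset\Phi(\mu)$ such that $\mu(Y(\g,g_0))>0$ for all $\g\in\G(v)$.
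\end{lemma}

\begin{proof}
Choose an open set $\Omega$ and an integer $N$ with $g_0\in\Omega\subset\T$ and $U_N\Omega=\Omega$. Call a positive root \emph{low} if its height is less than $N$. By Lemma \ref{limit}(ii), choose $\Phi_v\subset\Phi(\mu)$ containing all low roots of $\Phi(\mu)$. Fix $\g\in\G(v)$. The map $g\mapsto Y(\g,g)$ is open, so it suffices to prove that $\mu(Y(\g,g))\ge0$ on $\Omega$. Suppose that $\mu(Y(\g,g))<0$ for some $g\in\Omega$.

Write $\mu=\lim b_n/\hgt b_n$ and apply Lemma \ref{limit}(i) with $w_n=s_{b_n}$. For large $n$, the element $v$ is a prefix of $s_{b_n}$, and every low root $\b\in\Phi_{s_{b_n}}\setminus\Phi_v$ has $\mu(\b^\vee)=0$. Extend a reduced word for $v$ to one for $s_{b_n}$. Starting from $(\g,g)$, we lengthen $\g$ along this word one letter at a time, while moving $g$ inside $\Omega$. Let $(\g',g')$ be the current pair, with $\g'\in\G(v')$. Let $s_i$ be the next letter, and put $\b=v'^{-1}\a_i$.

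If $\b$ is not low, write $\g'=p\dot v'p'$ with $p,p'\in B$, and put $n_t=p'^{-1}u_\b(t)p'\in U_N$. Then $\g'n_t\g'^{-1}=pu_{\a_i}(\pm t)p^{-1}$. Replacing $g'$ by $n_tg'\in\Omega$ therefore preserves $H(\g'g')$ and translates $z_i(\g'g')$ by a nonzero real multiple of $t$. Choose $t$ so that this point becomes purely imaginary, and take $(c,d)=(1,0)$ in \eqref{rank1}. Then $y=0$, and $Y$ does not change.

If $\b$ is low, keep $g'$, and take $c=1$ and $|\operatorname{Re}z_i(\g'g')+d|\le1/2$. Then $Y$ changes by $y\b^\vee$, where $0\le y\le\frac12\log(1+e^{-2\b(Y)})$. Thus $\mu(Y)$ does not change.

We arrive at $\g_n\in\G(s_{b_n})$ and $g_n\in\Omega$. As there are only finitely many low roots, the vectors $Y_n=Y(\g_n,g_n)$ are bounded independently of $n$. They satisfy $\mu(Y_n)=\mu(Y(\g,g))<0$, so $b_n(Y_n)\to-\infty$. Since $\eta(b_n^\vee)\le\max_i\eta(\a_i^\vee)<0$,
\[
\eta(H(\g_ng_n))=\eta(s_{b_n}Y_n)=\eta(Y_n)-b_n(Y_n)\,\eta(b_n^\vee)\longrightarrow-\infty .
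\]
This contradicts $g_n\in\T$.
\end{proof}

If $J\subset I$ is of affine type, then $\eta_J$ is a limit root \cite[Proposition 6.3]{K} and $\Phi(\eta_J)$ is empty. Hence
\begin{equation}\label{level}
\eta_J(H(g))>0\qquad(g\in\D,\ J\text{ affine}).
\end{equation}

Although $H(g)$ need not lie in the Tits cone, we can now replace it by a bounded vector that is large on the roots that matter.

\begin{proposition}\label{Z}
Every $g_0\in\D$ has an open neighbourhood $\Omega\subset\D$ and a constant $C$ with the following property. For all $g\in\Omega$, $w\in W$ and $\g\in\G(w)$, there is $Z\in\h$ such that
\[
|Z|\le C,\qquad Y(\g,g)\in Z+Q_w,\qquad\b(Z)\ge C^{-1}\hgt\b-C\quad(\b\in\Phi_w).
\]
\end{proposition}

\begin{proof}
Otherwise there are $g_n\to g_0$ and $\g_n\in\G(w_n)$ for which no $Z$ works with $C=n$. We will find one constant that works along a subsequence.

Pass to a subsequence so that each root lies in $\Phi_{w_n}$ either for all large $n$ or for only finitely many $n$. Let $\Psi$ be the set of roots of the first kind. Let $\Lambda$ be the compact, possibly empty, set of limit roots of sequences in $\bigcup_n\Phi_{w_n}$. By Lemma \ref{limit}(i),
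\begin{equation}\label{Psi}
\Phi(\mu)\subset\Psi,\qquad\mu(\b^\vee)\ge0\qquad(\mu\in\Lambda,\ \b\in\Psi).
\end{equation}
The elements $v$ with $\Phi_v\subset\Psi$ form a directed set, since the least upper bound of two of them is a prefix of $w_n$ for all large $n$. Choose a cofinal chain $v_1,v_2,\dots$ with compatible reduced words. This gives a finite or infinite sequence $\b_1,\b_2,\dots$ in $\Psi$ having each $\Phi_{v_k}$ as an initial segment. Factor $\g_n$ along a reduced word extending that of $v_{k(n)}$, where $k(n)\to\infty$, and let $y_j^{(n)}$ be the coefficients in \eqref{Y}. Passing to a further subsequence, assume that $y_j^{(n)}\to y_j\in[0,\infty]$ for each $j$. Put
\[
Z_q=H(g_0)+\sum_{j\le q}\min(y_j,q)\,\b_j^\vee .
\]
For $\mu\in\Lambda$, the sequence $\mu(Z_q)$ is nondecreasing by \eqref{Psi}. We claim that it is eventually positive.

Suppose not. Take $v$ from Lemma \ref{key}, and take $k$ such that $v$ is a prefix of $v_k$. Let $\g_n'\in\G(v_k)$ be the corresponding partial product of $\g_n$. Then $\lim_n\mu(Y(\g_n',g_n))\le\sup_q\mu(Z_q)\le0$. Refactor $\g_n'$ along a word extending one for $v$, and let $\g_n''\in\G(v)$ be its partial product. By \eqref{Y} and \eqref{Psi},
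\[
\mu(Y(\g_n'',g_n))\le\mu(Y(\g_n',g_n)).
\]
As $\mu(\b^\vee)>0$ for $\b\in\Phi_v$, the coefficients in \eqref{Y} for $(\g_n'',g_n)$ are bounded. By (F), $\g_n''$ equals a fixed $\g''$ along a subsequence. Then $\mu(Y(\g'',g_0))\le0$, contrary to the choice of $v$. This proves the claim.

By compactness there are $q$ and $\varepsilon>0$ such that $\mu(Z_q)>2\varepsilon$ for all $\mu\in\Lambda$. Hence $\b(Z_q)\ge2\varepsilon\hgt\b$ for all but finitely many $\b\in\bigcup_n\Phi_{w_n}$. The vectors
\[
Z^{(n)}=H(g_n)+\sum_{j\le q}\min(y_j^{(n)},q)\,\b_j^\vee
\]
tend to $Z_q$, and $Y(\g_n,g_n)\in Z^{(n)}+Q_{w_n}$ for large $n$. So they have the required properties with a constant independent of $n$.
\end{proof}

For the rest of this section fix such an $\Omega$. Constants may depend on $\Omega$ and may change from line to line.

\begin{corollary}\label{bounds}
There is a bounded set $\mathfrak B\subset\h$ such that, with $g,\g,w,Z$ as in Proposition \ref{Z},
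\[
\sum_{\b\in\Phi_w}\b(Z)^-\le C,\qquad H(\g g)\in\mathfrak B-Q,\qquad\ell(w)^{1+1/r}\le C(1+|H(\g g)|).
\]
The interior of $\T$ is the set \eqref{D}.
\end{corollary}

\begin{proof}
Only finitely many positive roots have height below a given bound. This gives the first inequality, and also $\sum_{\Phi_w}\b(Z)\ge C^{-1}\sum_{\Phi_w}\hgt\b-C$. There are at most $(t+1)^r$ positive roots of height at most $t$, so $\sum_{\Phi_w}\hgt\b\ge C^{-1}\ell(w)^{1+1/r}$. The other two bounds now follow from $H(\g g)\le wZ$ and \eqref{wx}. Finally, $\rho\circ H$ is bounded above on $\G g$ for $g\in\Omega$, and by Lemma \ref{asc} it is unbounded above for $g\notin\T$.
\end{proof}

\subsection{The basic inequality}
We first join $H(\g g)$ to $Z$ by a path that is almost monotone.

\begin{lemma}\label{path}
Let $w=s_{i_\ell}\cdots s_{i_1}$ be reduced, $Z\in\h$ and $H\in w(Z+Q_w)$. There are $H_0=Z$, $H_1,\dots,H_\ell=H$ such that
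\[
H_{j-1}=H_j+t_j\a_{i_j}^\vee,\qquad-\b_j(Z)^-\le t_j\le\a_{i_j}(H_j)^- .
\]
\end{lemma}

\begin{proof}
Write $w=s_iw'$ with $i=i_\ell$, and let $\b=\b_\ell$. By induction it suffices to find a suitable $H_{\ell-1}\in w'(Z+Q_{w'})$. Write
\[
H=w(Y'+y\b^\vee),\qquad Y'=Z+\sum_{b\in\Phi_{w'}}y_bb^\vee,\qquad y,y_b\ge0 .
\]
With $t=\b(Y')+y$, we have $w'Y'=H+t\a_i^\vee$ and $\a_i(H)=-t-y$. If $t\ge0$, take $H_{\ell-1}=w'Y'$.

Suppose that $t<0$, and put $\sigma=\sum_by_b\,\b(b^\vee)^-$. Then $\sigma\ge\b(Z)-\b(Y')\ge\b(Z)-t$. If $b\in\Phi_{w'}$ and $\b(b^\vee)<0$, then $(s_\b b)^\vee=b^\vee+\b(b^\vee)^-\b^\vee$, so $s_\b b\in\Phi_w\setminus\{\b\}=\Phi_{w'}$. By convexity, $Y'+x\b^\vee\in Z+Q_{w'}$ for $0\le x\le\sigma$. Take $x=\min(\sigma,-t)$ and $H_{\ell-1}=w'(Y'+x\b^\vee)$. Then $t_\ell=\min(t+\sigma,0)$ lies in $[-\b(Z)^-,0]$.
\end{proof}

\begin{proposition}\label{siegel}
For all $g\in\Omega$ and $\g\in\G$,
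\[
|H(\g g)|\le C\Big(1+\max_{i\in I}\a_i(H(\g g))^-\Big)^{r+1}.
\]
\end{proposition}

\begin{proof}
Let $\g\in\G(w)$, and put $\ell=\ell(w)$, $H=H(\g g)$ and $R=1+\max_i\a_i(H)^-$. By Corollary \ref{bounds} it suffices to prove that $|H|\le CR(\ell+1)$. Suppose instead that $R(\ell+1)=o(|H|)$ along a sequence of pairs $(\g,g)$. We may assume that $-H/|H|\to\zeta$. Then $|\zeta|=1$, $\zeta\in Q$, and $\a_i(\zeta)\le0$ for all $i$. Let $I_1$ be the support of $\zeta$, and let $F=\{i:\a_i(\zeta)<0\}$.

Take $Z$ from Proposition \ref{Z} and the path from Lemma \ref{path}. The negative $t_j$ have bounded sum, by Corollary \ref{bounds}. Put $x_p=H_p-H=\sum_{j>p}t_j\a_{i_j}^\vee$, so that $x_\ell=0$ and $x_0/|H|\to\zeta$. Fix $\varepsilon\in(0,1)$ such that $\a_i(x-\zeta)>0$ whenever $i\in F$ and $|x|\le2\varepsilon$. Let $q$ be the largest index with $|x_q|>\varepsilon|H|$. We reach a contradiction by showing that the coefficient of each $\a_i^\vee$ in $x_q$ is $o(|H|)$.

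\emph{Indices outside $I_1$.} The coefficient is at least $-C$, and exceeds the corresponding coefficient of $x_0$ by at most $C$. So it is $o(|H|)$.

\emph{Indices in $F$.} Far enough along the sequence, $\a_i(H_p)>0$ for all $p>q$ and $i\in F$. Hence $t_p\le0$ whenever $p>q$ and $i_p\in F$. So for all $p\ge q$, the coefficients of $x_p$ indexed by $F$ lie in $[-C,0]$.

\emph{Indices in a connected component $J$ of $I_1\setminus F$.} Every node outside $J$ and adjacent to $J$ lies in $F$. The $\h_J$-part $\zeta_J$ of $\zeta$ satisfies $\a_j(\zeta_J)\ge\a_j(\zeta)=0$ for $j\in J$. By (V2), $J$ is of finite or affine type. So $\h_J$ has a $W_J$-invariant Euclidean seminorm $\|\cdot\|$ with $|\a_j(x)|\le C\|x\|$ for $j\in J$.

There is $e\in\h_J$ with $|e|\le CR$ and $\a_j(e)\le\a_j(H)$ for all $j\in J$. In finite type, solve $\a_j(e)=-R$. In affine type, $\eta_J(H)>0$ by \eqref{level}, because $\g g\in\D$. Scale down the positive entries of $(\a_j(H))_{j\in J}$ until the resulting vector $(c_j)$ satisfies $\sum m_jc_j=0$. Then $c_j=O(R)$, and the equations $\a_j(e)=c_j$ have a solution in $\h_J$ of size $O(R)$.

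Let $e_p$ be the sum of $e$ and the $\h_J$-part of $x_p$. The coefficients of $x_p$ at the nodes adjacent to $J$ are nonpositive, so $\a_j(H_p)\ge\a_j(e_p)$ for $j\in J$ and $p\ge q$. Thus if $p>q$, $i_p=j\in J$ and $t_p>0$, then
\begin{equation}\label{step}
t_p\le-\a_j(e_p).
\end{equation}
In that case $e_{p-1}=e_p+t_p\a_j^\vee$ lies on the segment from $e_p$ to $s_je_p$, so $\|e_{p-1}\|\le\|e_p\|$. The steps with $t_p<0$ increase the seminorm by $O(1)$ in total. Hence $\|e_p\|\le CR$ for $p\ge q$, and \eqref{step} gives $t_p\le CR$. The coefficients of $x_q$ indexed by $J$ are therefore $O(R(\ell+1))=o(|H|)$.
\end{proof}

\begin{proposition}\label{count}
There is $\kappa>0$ such that $\sum_{\g\in\G_B\bs\G}e^{-\kappa|H(\g g)|}\le C$ for all $g\in\Omega$.
\end{proposition}

\begin{proof}
Call a coset \emph{reduced} if $\a_i(H(\g g))\ge-1$ for all $i$. On reduced cosets, $H(\g g)$ is bounded by Proposition \ref{siegel}, $\ell(w)$ is bounded by Corollary \ref{bounds}, and the $y_j$ are bounded by \eqref{upper}. By (F), the number of reduced cosets is bounded.

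For each other coset choose one ascent, and call the resulting coset its parent. By Lemma \ref{asc}, every coset descends from a reduced one. Give each coset the weight $e^{\sigma\rho(H(\g g))}$, where $\sigma>0$. By \eqref{rank1}, a child in direction $i$ has $|cz+d|^{-\sigma}$ times the weight of its parent. Here $z$ is a point of the standard fundamental domain that we may fix once the parent and $i$ are given, and $(c,d)$ then determines the child. We have $|cz+d|^2\ge(c^2+d^2)/2$, and $|cz+d|^2>2$ by \eqref{ascent}. So the total weight of the children is at most
\[
r\sum_{(c,d)\in\Z^2\setminus\{0\}}\max\Big(2,\frac{c^2+d^2}2\Big)^{-\sigma/2}
\]
times that of the parent. This factor is at most $1/2$ for large $\sigma$. The total weight of all cosets is then at most twice that of the reduced ones. Take $\kappa=\sigma|\rho|$.
\end{proof}

\section{Holomorphy of cuspidal Eisenstein series}\label{sec-hol}

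\subsection{Definition of the series}
Let $\theta\subset I$ be maximal of finite type. Put $P=P_\theta$, $L=L_\theta$ and $\mathfrak a=\bigcap_{j\in\theta}\ker\a_j$, so that $\h=\h_\theta\oplus\mathfrak a$. Let $H_P(g)$ be the $\mathfrak a$-component of $H(g)$. Then $g\in N_\theta\,l\,e^{H_P(g)}K$ for a unique $l\in L/(L\cap K)$.

Let $f\ne0$ be a cuspidal automorphic form on $L(\Z)\bs L/(L\cap K)$, and extend it to $G$ by $f(g)=f(l)$. For the sum below to be well defined, this function must be left $\G_\theta$-invariant. So it is understood that $f$ is invariant under conjugation by the finite group $T(\Z)$. Define
\begin{equation}\label{E}
E_f(\lambda,g)=\sum_{\g\in\G_\theta\bs\G}e^{(\lambda+\rho)(H_P(\g g))}f(\g g),\qquad\lambda\in\mathfrak a_\C^* .
\end{equation}
Put $\tau(g)=\max_{j\in\theta}|\a_j(H(g))|$, and call $g$ \emph{$\theta$-reduced} if $\a_j(H(g))\ge-1$ for all $j\in\theta$. By classical reduction theory, each coset in \eqref{E} has a representative $\g$ for which $\g g$ is $\theta$-reduced.

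The following exponential decay goes back to Bernstein; see \cite{KO} and \cite{GMP}. We recall the argument in the form that we need.

\begin{lemma}\label{decay}
There are $C,c>0$ such that $|f(g)|\le C\exp(-ce^{\tau(g)})$ for all $\theta$-reduced $g$.
\end{lemma}

\begin{proof}
The function $f$ is bounded, and is annihilated by a nonzero polynomial in the Laplacian of $L/(L\cap K)$. This operator is elliptic, analytic and $L$-invariant. By the interior estimates for such operators, $f$ is real analytic, and the $n$th derivative of $t\mapsto f(l\exp t\Xi)$ is at most $C^{n+1}n!\,|\Xi|^n$ in absolute value, for all $l\in L$ and $\Xi\in\operatorname{Lie}L$.

We may assume that $g=l=ue^H$ with $u$ in a fixed compact subset of $U\cap L$, and that $\tau=\tau(g)=\a_j(H)$ is large. Let $b_1,\dots,b_p$ be the positive roots of $L$ involving $\a_j$, in order of decreasing height. Let $V_q$ be the group generated by the first $q$ of their root subgroups, and let $f_q$ be the average of $f$ over $V_q(\Z)\bs V_q$. Then $f_0=f$, and $f_p=0$ by cuspidality. The function $t\mapsto f_{q-1}(u_{b_q}(t)l)$ has period $1$ and mean $f_q(l)$. Moreover $u_{b_q}(t)l=l\exp t\Xi$ with $|\Xi|\le Ce^{-\tau}$. Hence $|f_{q-1}(l)-f_q(l)|\le C^{n+1}n!\,e^{-n\tau}$ for all $n\ge1$, with a larger $C$. Sum over $q$ and take $n=\lfloor e^{\tau-1}/C\rfloor$.
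\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\Omega$ be as in Proposition \ref{Z}. Let $g\in\Omega$, let $\g g$ be $\theta$-reduced, and write $H=H(\g g)$ and $\tau=\tau(\g g)$. For $k\notin\theta$, the connected component $J$ of $k$ in $\theta\cup\{k\}$ is not of finite type, because $\theta$ is maximal. By (V1) and Corollary \ref{bounds}, $\eta_J(H)\ge-C$. Every simple root occurring in $\eta_J$, other than $\a_k$, is indexed by $\theta$. Hence $\a_k(H)\ge-C(1+\tau)$, and Proposition \ref{siegel} gives
\begin{equation}\label{cusp}
|H|\le C(1+\tau)^{r+1}.
\end{equation}
By Lemma \ref{decay}, the term of \eqref{E} indexed by $\g$ has absolute value at most
\begin{equation}\label{term}
M(\lambda)\,e^{-(\kappa+1)|H|},\qquad M(\lambda)=C\sup_{\tau\ge0}\exp\big(C(1+|\lambda|)(1+\tau)^{r+1}-ce^\tau\big).
\end{equation}
By Proposition \ref{count} the series converges absolutely, and the terms with $|H|>t$ contribute $O(M(\lambda)e^{-t})$. As $g$ ranges over a compact subset of $\Omega$, the remaining terms come from a fixed finite set of cosets, by Corollary \ref{bounds}, \eqref{upper} and (F). So the convergence is uniform on compact sets, and the sum is entire. Finally, $\log M(\lambda)\le C|\lambda|(\log|\lambda|)^{r+1}$ for $|\lambda|\ge2$, which bounds the order.
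\end{proof}

\subsection{Maximality of the domain}
For a Borel function $\phi:\G_B\bs X\to[0,\infty]$, put $S\phi(g)=\sum_{\g\in\G_B\bs\G}\phi(\g g)$.

\begin{lemma}\label{transport}
Let $\phi,\psi$ be two such functions, with $\int\psi\,dm<\infty$. Then $S\psi(g)<\infty$ for almost every $g$ with $0<S\phi(g)<\infty$.
\end{lemma}

\begin{proof}
We first show that $S$ is symmetric on nonnegative functions:
\begin{equation}\label{sym}
\int\phi_1\,S\phi_2\,dm=\int\phi_2\,S\phi_1\,dm .
\end{equation}
Let $S_w$ be the part of the sum over $\G_B\bs\G(w)$. On $(N_i(\Z)\bs N_i)\times\mathbb H\times\ker\a_i$, the measure $m$ lifts to the product of the invariant probability measure, the hyperbolic measure, and a measure on $\ker\a_i$. This product is $SL_2(\Z)$-invariant. Folding by $SL_2(\Z)$ turns $\int\phi_1S_{s_i}\phi_2\,dm$ into an integral of $\sum_{\delta\ne\delta'}\phi_1(\delta g)\phi_2(\delta'g)$, where $\delta,\delta'\in\G_B\bs P_i(\Z)$. So $S_{s_i}$ is symmetric. By Lemma \ref{cells}, $S_w$ is the product of the $S_{s_i}$ along a reduced word, so its adjoint is $S_{w^{-1}}$. Summing over $w$ gives \eqref{sym}.

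Let $\mathcal E$ be the $\G$-invariant set on which $0<S\phi<\infty$ and $S\psi=\infty$. Let $\phi'=\phi/S\phi$ on $\mathcal E$ and $\phi'=0$ elsewhere, so that $S\phi'=1_{\mathcal E}$. By \eqref{sym}, $\int\phi'\,S\psi\,dm\le\int\psi\,dm<\infty$, so $\phi'=0$ almost everywhere. Applying \eqref{sym} to $\phi'$ and the constant function $1$ gives $m(\mathcal E)=0$.
\end{proof}

\begin{proposition}\label{ae}
Let $\kappa>2|\rho|$. For almost every $g$ satisfying (a) or (c) of Theorem \ref{main2}, we have
\[
g\in\T\qquad\text{and}\qquad\sum_{\g\in\G_B\bs\G}e^{-\kappa|H(\g g)|}<\infty .
\]
Here $P$ need not be a maximal parabolic subgroup.
\end{proposition}

\begin{proof}
We give a countable family of functions $\phi$ such that almost every $g$ in question has $0<S\phi(g)<\infty$ for one of them. For (c), take the indicator functions of the sets $\{|H|\le k\}$, $k\in\Z_{>0}$.

For (a), let $\rho_L$ be half the sum of the positive roots of $L$, and put
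\[
\chi(g)=e^{3\rho_L(H(g))}\Big/\sum_{\delta\in\G_B\bs\G_\theta}e^{3\rho_L(H(\delta g))}.
\]
The denominator is a classical Borel Eisenstein series in the Godement range, so it is finite. Let $F_k$ be the indicator function of $\{|H_P|\le k,\ |f|\ge1/k\}$. Then $S(\chi F_k)(g)=\sum_{\g\in\G_\theta\bs\G}F_k(\g g)$. Under (a) this is finite, since the terms of \eqref{E} that it counts are bounded away from $0$. It is positive for large $k$ if $f(g)\ne0$. This last condition holds almost everywhere, because $f$ is real analytic and nonzero.

Now apply Lemma \ref{transport}, taking for $\psi$ the function $e^{-\kappa|H|}$ and the indicator functions $\psi_k$ of the sets $\{g:\operatorname{dist}(H(g),Q)\le k\}$. All of these are integrable against $e^{-2\rho(H)}du\,dH$. If $g\notin\T$, then $S\psi_k(g)=\infty$ for some $k$, by Lemma \ref{asc} and \eqref{ascent}. The proposition follows.
\end{proof}

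\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\Omega$ be an open set at each point of which the series converges absolutely for some $\lambda$. The set $\Omega\setminus\T$ is open, and it is null by Proposition \ref{ae}. So it is empty, and $\Omega\subset\D$. The reverse inclusion is given by part (i).
\end{proof}

\subsection{Maximal parabolic subgroups}
When $I\setminus\theta$ has one element, a stronger form of \eqref{cusp} holds on all of $\T$.

\begin{lemma}\label{maxpar}
Suppose that $I\setminus\theta=\{k\}$. For all $g\in\T$ and $\g\in\G$,
\[
|H(\g g)|\le C\big(1+|H(g)|+\tau(\g g)\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the $\mathfrak a$-component of $\a_k^\vee$. The inverse of a Cartan matrix of finite type has nonnegative entries, so $\zeta\in Q$. Hence $\eta(\zeta)<0<\rho(\zeta)$, and $\a_k(\zeta)<0$ by (V2). Put $R=1+|H(g)|+\tau(\g g)$. Since $H(\g g)-H(g)\in\h_\theta\oplus\R\zeta$, we can write $H(\g g)=e-t\zeta$ with $|e|\le CR$. From $\eta(H(\g g))\ge-1$ we get $t\ge-CR$.

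Choose $v\in W_\theta$ with $\a_j(ve)\ge0$ for all $j\in\theta$. If $t$ exceeds a suitable multiple of $R$, then $vH(\g g)=ve-t\zeta$ is dominant. In that case \eqref{upper}, applied to $\g^{-1}$ and $\g g$, gives $H(g)\le ve-t\zeta$. Applying $\rho$ gives $t\le CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (b) implies (a). For almost every $g$ satisfying (a) or (c), both conclusions of Proposition \ref{ae} hold. The second one implies (c). By the first one and Lemma \ref{maxpar}, the bounds \eqref{cusp} and \eqref{term} hold at $g$, with constants depending on $g$. Summing \eqref{term} gives (b).
\end{proof}

\section{Convergence beyond the Tits cone}\label{sec-size}

We first compare $\D$ with the domain used in \cite{CGLLM,CLL2}, and then give an example of convergence outside $\D$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $H(g)$ lies in the Tits cone and $\g\in\G(w)$, then $\eta(H(\g g))\ge\eta(wH(g))\ge0$ by \eqref{upper}. So the open set $\G UA_{\mathfrak C}K$ lies in $\T$, and hence in $\D$.

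Put $y_0=\frac12\log(65/64)$. If $|\operatorname{Re}z_i(g)-\frac12|<\frac14$ and $\operatorname{Im}z_i(g)<2$ for all $i$, then $y_1\ge y_0$ in \eqref{Y} for every $\g\notin\G_B$. Fix $t\in(0,y_0)$. Consider the points $g$ that satisfy these conditions and for which
\begin{gather*}
Z:=H(g)+t\a_1^\vee\ \text{ is strictly dominant},\\
\eta(s_1H(g))<0,\qquad\eta(H(g)+y_0\a_i^\vee)<0\quad(i\in I).
\end{gather*}
They form an open set. For small $t$ it is nonempty, as we see by taking $Z$ small compared with $t$.

Let $g$ be in this set and let $\g\in\G(w)$. If $w\a_1>0$, then $H(\g g)\le wH(g)\le wZ$. If $w\a_1<0$, use a reduced word with $i_1=1$. Since $y_1>t$, we get $Y(\g,g)\in Z+Q_w$, and again $H(\g g)\le wZ$. So $\eta(H(\g g))\ge0$, and our open set lies in $\D$.

On the other hand, $\eta(s_1H(g))<0$, and $\eta(Y(\g,g))<0$ whenever $w\ne1$. So no $H(\g g)$ lies in the Tits cone, and $g\notin\G UA_{\mathfrak C}K$.
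\end{proof}

Now let
\[
\mathsf A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}
\]
be the Feingold--Frenkel matrix, and let $\theta$ be $\{1,3\}$ or $\{2,3\}$. We use the Gindikin--Karpelevich formula for a single Bruhat cell, which is obtained by iterating the constant term formula for $SL_2$; see \cite{G04} and \cite[\S3]{CGLLM}. If $\nu\in\h^*$ satisfies $\nu(\b^\vee)>1$ for all $\b\in\Phi_{v^{-1}}$, then
\begin{equation}\label{GK}
\int_{U(\Z)\bs U}\ \sum_{\g\in\G_B\bs\G(v)}e^{(\nu+\rho)(H(\g ue^x))}\,du
=e^{(v^{-1}\nu+\rho)(x)}\prod_{\b\in\Phi_{v^{-1}}}\frac{\xi(\nu(\b^\vee))}{\xi(\nu(\b^\vee)+1)} .
\end{equation}
Here $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is the completed Riemann zeta function, and $\xi(s)/\xi(s+1)\to0$ as $s\to+\infty$.

\begin{proposition}\label{FF}
For this matrix, the nowhere dense set $\T\setminus\D$ contains a set of positive measure on which $E_f(\lambda,g)$ converges absolutely for all $\lambda$ and is entire.
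\end{proposition}

\begin{proof}
Let $J=\{1,2\}$, which is affine, and put $\mathbf c=\a_1^\vee+\a_2^\vee$. Choose $\sigma>1$ with $\xi(2\sigma)/\xi(2\sigma+1)<1/4$, and then $\varepsilon>0$ with $e^{2\sigma\varepsilon}<2$. We consider points $g$ with $-\varepsilon<\a_j(H(g))<0$ for $j\in J$. By \eqref{level}, none of them lies in $\D$. By Theorem \ref{main2} and Proposition \ref{ae}, it suffices to verify (c) for a set of such points of positive measure.

\emph{Step 1: the affine subgroup.} For $1\ne v\in W_J$, let $s_i$, $i=i(v)$, be the leftmost letter of its reduced word, and put $\nu=\sigma\a_i$. Then $\nu(\b^\vee)=2\sigma$ for $\b\in\Phi_{v^{-1}}$, and $-v^{-1}\a_i$ is a positive root of height $2\ell(v)-1$. So \eqref{GK}, with $x=H(g)$, is at most $e^{\rho(x)}2^{-\ell(v)}$. Therefore, for almost every $g$ under consideration,
\begin{equation}\label{affsum}
\sum_{1\ne v\in W_J}\ \sum_{\g\in\G_B\bs\G(v)}e^{(\rho+\sigma\a_{i(v)})(H(\g g))}<\infty .
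\end{equation}

For such $g$, we claim that $\mathcal F_t=\{\g\in\G_B\bs\G_J:\rho(H(\g g))\ge-t\}$ is finite for each $t$. By \eqref{affsum} there is $\ell_0$ such that $\a_{i(v)}(H(\g g))<-1$ whenever $\g\in\mathcal F_t$ lies in $\G(v)$ and $\ell(v)>\ell_0$. Such a coset has an ascent in direction $i=i(v)$. The result lies in $\mathcal F_t$ and has $\a_i(H)\ge-1$, so it is not in $\G(v)$. It is therefore in the shorter cell $\G(s_iv)$. Each ascent raises $\rho(H)$ by more than $\frac12\log2$, and $\rho(H)$ is bounded above on the cells of length $\ell_0$. So $\ell(v)$ is bounded on $\mathcal F_t$, and the claim follows from \eqref{upper} and (F).

Consequently, ascents in the directions $1,2$ take every coset in $\G_B\bs\G_J$ to one with $\a_1(H),\a_2(H)\ge-1$. At such cosets both values are bounded, since their sum is constant on $\G_Jg$. As $\rho(H)$ is bounded above, there is an integer $M$ such that
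\begin{equation}\label{M}
H(g)+M\mathbf c-H(\g g)\in Q\cap\h_J\qquad(\g\in\G_J).
\end{equation}
Fix $M$ so that \eqref{M} and the finiteness of all $\mathcal F_t$ hold on a set of positive measure. By \eqref{rank1}, both conditions are unchanged when $H(g)$ is translated along $\R\mathbf c$ with the $U$-component fixed. Since $\a_3(\mathbf c)=-1$, we keep a set of positive measure if we also require $\a_3(Z)$ to exceed any given constant, where $Z=H(g)+M\mathbf c$.

\emph{Step 2: the whole group.} Let $w\in W$ satisfy $w\a_1,w\a_2>0$, and let $\b=\sum n_i\a_i\in\Phi_w$. For strictly dominant $x_0$, the root $\b$ vanishes at a point $x$ of the segment from $x_0$ to $w^{-1}x_0$. There $\a_1(x),\a_2(x)>0$ and $\eta(x)\ge0$. Hence $n_3\ge1$ and
\[
\min(n_1,n_2)\,(\a_1+\a_2)(x)\le-n_3\a_3(x)\le Cn_3\,(\a_1+\a_2)(x).
\]
Since $s_1\b$ and $s_2\b$ are positive, $n_1\le2n_2$ and $n_2\le2n_1+n_3$. Thus $n_1+n_2\le Cn_3$, with $C$ independent of $w$ and $\b$. So if $\a_3(Z)$ is large enough, $\b(Z)\ge1$ for all these roots, and \eqref{wx} gives $\rho(wZ)\le\rho(Z)-\ell(w)$.

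By Lemma \ref{cells}, every coset in $\G_B\bs\G$ has a representative $\g'\g$ with $\g\in\G_J$ and $\g'\in\G(w)$, for some $w$ as above. We have $\rho(wx)\ge\rho(x)$ for $x\in Q\cap\h_J$. So \eqref{upper} and \eqref{M} give
\[
\rho(H(\g'\g g))\le\rho(wZ)-\rho\big(w(Z-H(\g g))\big)\le\rho(H(\g g))-\ell(w).
\]
If the left side is at least $-t$, then $\g\in\mathcal F_t$ and $\ell(w)$ is bounded. By \eqref{upper} and (F), there are only finitely many such cosets. This proves (c).
\end{proof}

\end{document}
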